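\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\s}{\Sigma}
\newcommand{\cs}{\mathcal S}
\newcommand{\del}{\partial}

\title[The Heegaard genus of the base of a double cover]{Sharp and Unconditional Bounds for the\\ Heegaard Genus of the Base of a Double Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M\to N$ be a possibly branched double cover of closed orientable 3-manifolds. We prove that
$$g(N)\le g(M)+1$$
if $N$ is non-Haken, and more generally if $N$ is irreducible and has no incompressible surface of genus at most $g(M)$. This is the bound conjectured by Shalen, and under the latter hypothesis it is attained in every genus. For every $M\ne S^3$, with no further hypothesis, we prove $g(N)\le 3g(M)-1$. Both results improve the bound $4g-3$ of Rieck and Rubinstein, which requires a strongly irreducible Heegaard surface of genus $g$.
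\end{abstract}

\maketitle

\section{Statements of results}

Throughout, $\pi:M\to N$ is a double cover of closed, connected, orientable 3-manifolds, possibly branched over a link, and $g(\cdot)$ is genus or Heegaard genus. Lifting a Heegaard surface bounds $g(M)$ in terms of $N$ and the branch set. Our subject is the reverse estimate.

Shalen \cite[Conjecture 4.3]{Sh} conjectured that the Heegaard genus of a hyperbolic 3-manifold drops by at most one in a finite cover. The closest earlier result is that of Rieck and Rubinstein \cite{RR}. They assume that $M$ is irreducible, atoroidal and not Seifert fibered, and has a strongly irreducible Heegaard surface $\s$. They obtain $g(N)\le 4g(\s)-3$, an invariant Heegaard surface of genus at most $8g(\s)-7$, and the bound $8g(\s)-6$ for the bridge number of the branch set. If $M$ is non-Haken one may take $g(\s)=g(M)$. We know of no later improvement of these bounds.

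Our first theorem proves Shalen's inequality for double covers of non-Haken manifolds.

\begin{thm}[Sharp Bound]\label{thm:sharp}
Suppose that $N$ is irreducible and contains no incompressible surface of genus at most $g(M)$. Then
$$g(N)\le g(M)+1.$$
In particular, this holds if either $M$ or $N$ is non-Haken.
\end{thm}

A Haken manifold need not have a strongly irreducible Heegaard surface of minimal genus. The second theorem requires none, and it allows essential spheres and tori.

\begin{thm}[Arbitrary Double Covers]\label{thm:all}
If $M\neq S^3$, then
$$g(N)\le 3g(M)-1.$$
\end{thm}

For non-Haken manifolds the other two bounds of \cite{RR} improve as well.

\begin{thm}[Invariant Surface and Bridge Number]\label{thm:inv}
Suppose that $M$ is irreducible, that $g(M)\ge2$, and that $M$ contains no incompressible surface of genus at most $2g(M)+1$. Then $M$ has a Heegaard splitting of genus at most $2g(M)+1$ in which each handlebody is invariant under the covering involution. With respect to the quotient splitting, the branch set has bridge number at most $2g(M)+2$.
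\end{thm}

The genus bounds in Theorems \ref{thm:sharp} and \ref{thm:inv} are attained by hyperbolic manifolds for every value $g(M)\ge2$; see Section~\ref{sec:ex}.

\begin{rmk}
We neither prove nor disprove $g(N)\le g(M)+1$ for all Haken manifolds, and we do not claim that the coefficient $3$ in Theorem \ref{thm:all} is optimal.
\end{rmk}

The method is to sweep out $M$ by growing submanifolds $V$ and to follow the intersection of $V$ with its image. Compression free intersections and the labeling of a sweepout come from Rubinstein and Scharlemann \cite{RS} and, in the equivariant setting, from \cite{RR}. Johnson \cite{J} used thin position to obtain an unconditional linear bound in the related problem of common stabilization. The main difference from \cite{RR} is that we keep the intersection essential during the whole sweep, and not just at one level.

\section{Outline}

\noindent{\bf Sections \ref{sec:back} and \ref{sec:ex}:} Quoted results, and examples showing sharpness.

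\smallskip
\noindent{\bf Section \ref{sec:moves}:} We define essential positions and moves between them, and state Theorem \ref{thm:moves}, on which the three theorems rest.

\smallskip
\noindent{\bf Sections \ref{sec:cf}--\ref{sec:seq}:} Proof of Theorem \ref{thm:moves}.

\smallskip
\noindent{\bf Sections \ref{sec:N}--\ref{sec:red}:} Proofs of Theorems \ref{thm:sharp} and \ref{thm:all}.

\smallskip
\noindent{\bf Section \ref{sec:inv}:} Proof of Theorem \ref{thm:inv}.

\section{Background}\label{sec:back}

All 3-manifolds are smooth and orientable, and corners are rounded when convenient. We write $g=g(M)$, $f$ for the covering involution, $L$ for its fixed set, and $A'=f(A)$ for $A\subset M$. Incompressible surfaces are closed and two-sided and have no sphere components. A \emph{non-Haken} manifold is irreducible and contains no such surface. A Heegaard surface is \emph{strongly irreducible} if it compresses to both sides and any two compressing disks on opposite sides meet. Besides the loop theorem and geometrization, we use the following results.

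\smallskip
\noindent{\bf (B1)} \cite{Hak,CG} A compact 3-manifold without boundary spheres that has a strongly irreducible Heegaard surface of genus at least two is irreducible and has incompressible boundary.

\smallskip
\noindent{\bf (B2)} \cite{ST,SSS} Let $P\ne S^3$ be closed and irreducible. Untelescoping turns any handle decomposition of $P$ into a \emph{thin decomposition}. This consists of a possibly empty incompressible surface $F$ cutting $P$ into connected blocks $B_1,\dots,B_n$, with strongly irreducible Heegaard splittings $B_i=C_i^-\cup_{S_i}C_i^+$, such that each component of $F$ lies in $\del_-C_i^+\cap\del_-C_j^-$ for some $i<j$. The genus of each $S_i$ is at most the largest genus of a component of a level surface of the given decomposition. If one starts from a minimal genus Heegaard splitting, then
$$\chi(F)-\sum_i\chi(S_i)=2g(P)-2.$$

\smallskip
\noindent{\bf (B3)} Let a compact 3-manifold carry an orientation preserving involution. An invariant family of disjoint, null-homotopic simple closed curves in its boundary bounds an invariant family of disjoint disks. If the boundary is compressible, some compressing disk is equal to or disjoint from its image \cite{MY}. If the manifold is closed, an invariant family of disjoint spheres cuts it into punctured irreducible manifolds \cite{MSY}. If it is a ball, the involution is conjugate to a rotation \cite{W}.

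\section{Examples}\label{sec:ex}

Reid \cite{Re} gave the first hyperbolic example in which genus drops in a cover. The construction below is due to Rubinstein \cite[4.5]{Sh}; we check that suitable gluings give equality in our theorems.

Fix $k\ge2$. Let $J$ be the orientable $I$-bundle over the connected sum of $k+1$ projective planes, and let $\iota$ be the involution of the genus $k$ surface $\del J$ that exchanges the ends of the fibers. The kernel of $H_1(\del J;\mathbb Z_2)\to H_1(J;\mathbb Z_2)$ is Lagrangian, so it is spanned by the meridian set $\mathcal D$ of some handlebody bounded by $\del J$. The closure of $\mathcal D$ is nowhere dense in the space of projective measured laminations \cite{Ma}. Hence there is a pseudo-Anosov map $\psi$ whose repelling lamination is outside that closure and whose attracting lamination $\lambda$ differs from $\iota\lambda$. After passing to a power, $\psi$ acts trivially on $H_1(\del J;\mathbb Z_2)$.

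Let $N_n$ be $J$ filled by the handlebody with meridians $\psi^n\mathcal D$. Then $H_1(N_n;\mathbb Z_2)$ has dimension $k+1$. Unwrapping $J$ gives a double cover $M_n$ with a genus $k$ splitting whose meridian sets are $\psi^n\mathcal D$ and $\iota\psi^n\mathcal D$. These converge to the distinct, filling, uniquely ergodic laminations $\lambda$ and $\iota\lambda$. So the distance of the splitting tends to infinity, by the argument of \cite[Theorem 2.7]{He}. For large $n$, therefore, $M_n$ is hyperbolic and has no incompressible surface of genus at most $2k+1$ \cite{He,Har}. It follows that $N_n$ has none of genus at most $k$, and Theorem \ref{thm:sharp} gives
$$k+1\le g(N_n)\le g(M_n)+1\le k+1.$$
A splitting of $M_n$ with invariant handlebodies covers a splitting of $N_n$, so its genus is at least $2k+1$.

\section{Essential Positions and Moves}\label{sec:moves}

Except in Section \ref{sec:red}, \emph{we now assume that $M$ is irreducible and $g\ge2$}.

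\begin{dfn}
A \emph{position} is a compact 3-dimensional submanifold $V\subset M$, possibly empty, whose boundary $\s$ is transverse to $\s'$. Positions are considered up to equivariant isotopy. Put
$$W=\mathrm{cl}(M\setminus V),\qquad X=V\cap V',\qquad Y=W\cap W'.$$
The curves of $\s\cap\s'$ are the \emph{sutures}; they lie on both $\del X$ and $\del Y$. The position is \emph{essential} if no component of $\s\setminus\s'$ is a disk or a sphere.
\end{dfn}

Both $X$ and $Y$ are invariant. Together their boundaries use each piece of $\s$ and of $\s'$ once, so
\begin{equation}\label{eq:chi}
\chi(X)+\chi(Y)=\chi(\s).
\end{equation}
In an essential position, $\del X$ and $\del Y$ contain no spheres and the sutures are essential on both.

\begin{dfn}\label{dfn:moves}
Let $V_0,V_1$ be essential positions. We define four \emph{moves} from $V_0$ to $V_1$. All homeomorphisms and operations below are equivariant.
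\begin{enumerate}
\item \emph{Slide.} $X_0\cong X_1$ and $Y_0\cong Y_1$. On each non-invariant component of these, the old sutures can be isotoped off the new ones.

\item \emph{Transfer.} There is a compact orientable surface $Q$ with an orientation reversing involution, and an invariant partition $\del Q=\del_0Q\sqcup\del_1Q$, such that
$$X_1\cong X_0\cup_{\del_0Q\times I}(Q\times I),\qquad Y_0\cong Y_1\cup_{\del_1Q\times I}(Q\times I).$$
The involution reverses $I$. The gluing annuli are neighborhoods of sutures, and the move replaces the sutures $\del_0Q$ by $\del_1Q$. Relative to $\del_0Q$, the surface $Q$ has an invariant handle decomposition with at most two 1-handles. Either $Q$ is connected with $\chi(Q)\le0$, or it is two interchanged annuli, or it is two interchanged pairs of pants with $\del_0Q$ and $\del_1Q$ both nonempty.

\item \emph{Lower cut.} $X_0$ is obtained by cutting $X_1$ along a possibly empty family of disjoint essential disks and discarding ball components. $Y_0$ is obtained from $Y_1$ by attaching 2-handles, along essential curves that can be isotoped off the sutures, and then 3-handles. Components not affected keep their sutures, and $\chi(\s_0)\ge\chi(\s_1)$.

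\item \emph{Upper cut.} The same, with $X,Y$ exchanged and the indices $0,1$ exchanged.
\end{enumerate}
\end{dfn}

By \eqref{eq:chi}, slides and transfers preserve $\chi(\s)$.

\begin{thm}\label{thm:moves}
There is a finite sequence of moves from $V=\emptyset$ to $V=M$ such that:
\begin{enumerate}
\item[(a)] the lower cuts decrease $\chi(\s)$ by a total of $2g-2$, and the upper cuts increase it by the same total;
\item[(b)] in a slide or a transfer, no component of $X_1$ or of $Y_0$ is a solid torus without sutures.
\end{enumerate}
\end{thm}

\section{Removing Trivial Curves}\label{sec:cf}

Let $\cs\subset M$ be a closed two-sided surface without spheres and with irreducible complement. Let $\Delta\subset\cs$ be a union of disjoint disks, transverse to $\cs'$, with $\del\Delta\cap\cs'=\emptyset$ and $\Delta\cap\cs'\subset\Delta'$. A \emph{recapping} along $\Delta$ is an embedded surface $\hat\cs$ obtained by replacing $\Delta$ with disks $\hat\Delta$ having the same boundary, so that $\hat\Delta\cap\hat\cs'=\emptyset$.

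\begin{lem}\label{lem:recap}
A recapping exists, is isotopic to $\cs$, and is unique up to equivariant isotopy. If $F$ is a union of components of $\cs$ and $\Delta$ misses $F\cap F'$, then some recapping is isotopic to $\cs$ relative to $F$.
\end{lem}

\begin{proof}
Choose a curve $\sigma$ of $\Delta\cap\Delta'$ bounding an innermost disk $E\subset\Delta'$, with $\sigma\subset F'$ if possible. Then $\sigma\not\subset F$. Let $D\subset\Delta$ be the disk bounded by $\sigma$. The sphere $D\cup E$ bounds a ball whose interior misses $\cs$. Push $D$ across this ball to a copy of $E$ just beyond it, and change $\cs'$ symmetrically. The two new disks are disjoint. Indeed, if $\sigma'\ne\sigma$ then $E\cap E'=\emptyset$; if $\sigma'=\sigma$ then $E'=D$, and the new disks are copies of the two faces of the ball, pushed apart. So $\sigma$ disappears and no curve is created. Repeating this proves existence.

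For uniqueness put $\cs^\circ=\mathrm{cl}(\cs\setminus\Delta)$ and $K=\cs^\circ\cup f(\cs^\circ)\cup L$. The disks $\hat\Delta$ project to disjoint embedded disks with interiors in $N\setminus\pi(K)$. In an irreducible manifold a system of disks is determined up to isotopy by its boundary, and here the isotopy lifts. So it suffices to show that $N\setminus\pi(K)$ is irreducible.

A sphere in it lifts to two disjoint spheres. As $M\ne S^3$, these bound unique balls $\beta,\beta'$ in $M$. The manifold $M\setminus\cs^\circ$ is irreducible, being obtained from $M\setminus\cs$ by gluing along disks. Hence $\beta$ misses $\cs^\circ$, and likewise $f(\cs^\circ)$. The two balls cannot be nested, since $f$ exchanges them, and they cannot cover $M$. So they are disjoint, and $\beta$ embeds in $N\setminus\pi(K)$.
\end{proof}

Fix a thin decomposition of $M$ obtained from a minimal genus splitting, with the notation of (B2). Every $S_i$ has genus at least two. Make $F$ transverse to $F'$. By incompressibility a curve of $F\cap F'$ is trivial on both surfaces or on neither. So by Lemma \ref{lem:recap} we may assume that all these curves are essential. From now on $F$ is fixed.

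Consider one block $B_i$, calling the side of $C_i^-$ \emph{lower} and that of $C_i^+$ \emph{upper}. A \emph{system} is a surface $\cs=F\cup S$, where $S\subset\mathrm{int}\,B_i$ is obtained from $S_i$ by isotopy, by compressions all to the same side, and by discarding spheres. With $C$ the part of $B_i$ below $S$, put
$$V=B_1\cup\dots\cup B_{i-1}\cup C.$$
Thus $\s$ consists of $S$ and some components of $F$.

If a lower compression has been made, the part of $B_i$ above $S$ has $S_i$ as a strongly irreducible Heegaard surface. By (B1) it is irreducible and $S$ has no upper compressing disk. The same holds with the sides exchanged. So for every system $M\setminus\cs$ is irreducible, and
\begin{equation}\label{eq:side}
\text{compressing disks for $\cs$ with disjoint boundaries lie on the same side of $S$.}
\end{equation}

Suppose $\cs$ is transverse to $\cs'$. A curve of intersection is a \emph{compression} if it is essential on $\cs$ and trivial on $\cs'$. If compressions exist, one that is innermost on $\cs'$ bounds a compressing disk for $\cs$. If none exists we call $\cs$ \emph{compression free}; by symmetry each curve is then trivial on both surfaces or on neither. If all curves are essential we call $\cs$ \emph{essential}, and then $V$ is an essential position.

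Recapping a compression free system along disks that contain all its trivial curves gives an essential system, its \emph{reduction}. A recapping along the smallest such disks is also a recapping along any larger ones. So by Lemma \ref{lem:recap} the reduction is well defined up to equivariant isotopy.

\begin{dfn}
A \emph{clean disk} is a compressing disk for $\cs$ that misses $\cs'$. An essential system is \emph{ready below} if, whenever a curve of $\cs\cap\cs'$ bounds a lower compressing disk, its push-off into $X$ is null-homotopic in $M\setminus(\cs\cup\cs')$. (Such a curve lies in $S\cap S'$, since $F$ and $F'$ are incompressible.) \emph{Ready above} is defined using upper disks and $Y$.
\end{dfn}

\section{Crossing a Critical Level}\label{sec:crit}

Let $\cs_t=F\cup S_t$, where $S_t$ runs upward through disjoint parallel copies of $S$. After a small perturbation, $\cs_t$ is transverse to $\cs_t'$ except at finitely many \emph{critical levels}. At each of these the surfaces pass through a single orbit of nondegenerate tangencies, either centers or saddles. For tangencies of $S_t$ with $F'$ this is Morse theory; for those with $S_t'$ see \cite{HR} and \cite[Section 5]{RR}. The intervals between critical levels are \emph{layers}.

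A saddle can be resolved in two ways: as it is just before the critical level, or as it is just after. Each way leaves a small \emph{bigon}, with one side on $\cs$ and one on $\cs'$. Pushing across the bigon \emph{switches} to the other way. The bigon lies in one of the four quadrants determined by the sides of $\cs$ and $\cs'$, and after switching it lies in the opposite quadrant. Since $X$ grows with $t$ and $Y$ shrinks, a bigon between $\s$ and $\s'$ is not in $X$ before the critical level and not in $Y$ after it.

A \emph{resolution} of a critical level is an independent choice at each saddle; it need not be invariant. For centers the resolutions are just the two adjacent layers. A critical level is \emph{tame} if no resolution has a compression.

We label layers \emph{lower} or \emph{upper} as follows. A compression free layer receives the side of each clean disk of its reduction; it may have no label, one, or both. Any other layer receives the side on which one of its compressions bounds a compressing disk. By \eqref{eq:side} such a layer has exactly one label.

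\begin{lem}\label{lem:wild}
The two layers adjacent to a critical level that is not tame share a label.
\end{lem}

\begin{proof}
This is clear for centers. For saddles, take a resolution $\rho$ with a compression $\gamma$ that bounds a compressing disk, say a lower one. Let $\ell$ be either adjacent layer. We show that $\ell$ is labeled lower.

Consider the bigons of $\rho$ that meet $\gamma$ and must be switched to reach $\ell$. We claim that they lie in one quadrant. If there are two of them, then $\rho$ is the other layer and is invariant. The curve $\gamma'$ is trivial on $\cs$, so it differs from $\gamma$, and both bigons join $\gamma$ to $\gamma'$. As $\gamma$ separates its component of $\cs'$, they lie on the same side of $\cs$. As $\gamma'$ separates its component of $\cs$, they lie on the same side of $\cs'$. This proves the claim.

Let $A$ be a thin annulus cutting off the corner along $\gamma$ in the opposite quadrant. The switches do not disturb it. So in $\ell$ we have an annulus $A$, with interior disjoint from both surfaces, joining an essential curve $\gamma_1\subset\cs\setminus\cs'$ isotopic to $\gamma$ to a curve $\gamma_2\subset\cs'\setminus\cs$ that is trivial on $\cs'$. If $\ell$ is not compression free, its compressions miss $\gamma_1$, and \eqref{eq:side} finishes the proof.

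Otherwise, cap $A$ with the disk that $\gamma_2$ bounds in $\cs'$, and push the result off $\cs'$. The interior of this disk meets $\cs$ only in copies of trivial curves, which lie in the disks removed by recapping. After recapping, its interior therefore meets the two surfaces only in the new caps. These are disjoint disks, so innermost disk surgery yields a clean disk bounded by $\gamma_1$. It is lower by \eqref{eq:side}.
\end{proof}

\begin{lem}\label{lem:tame}
At a tame critical level, either the reductions of the two adjacent layers are equivariantly isotopic, or both of the following hold.
\begin{enumerate}
\item Their positions differ by a slide or a transfer, from the earlier to the later.
\item If the layers share no label, the earlier reduction is ready below and the later one is ready above.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma$ be the union of the components of the critical intersection that contain tangencies. Suppose a component of $\Gamma$ lies in a disk of one surface. Then it lies in a disk of the other. This is clear for a center. For saddles, orient the edges as intersection curves. Incoming and outgoing edges alternate at each vertex, so each embedded directed cycle is a curve of some resolution. These cycles normally generate the fundamental group of the component, and tameness applies. We can thus recap along disks containing $\Gamma$ and all trivial curves. Outside these disks the two layers agree up to equivariant isotopy, so the reductions agree by Lemma \ref{lem:recap}.

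Assume then that no component of $\Gamma$ lies in a disk. Recap at the critical level to remove the trivial curves disjoint from $\Gamma$. Call the result $\cs_*$, and let $\cs_0,\cs_1$ be its earlier and later resolutions. They have the same reductions as the two layers.

\smallskip
\noindent{\bf Trivial curves.} Let $\sigma$ be a trivial curve of $\cs_j\cap\cs_j'$, bounding $D\subset\cs_j$. We claim that $D$ contains no side of a bigon. Suppose it contains a side $a$. Since no component of $\Gamma$ lies in a disk, $a$ has an end on $\sigma$, and there is a second bigon whose side $b$ is attached to $\sigma$ from outside $D$. Then $\sigma'$ also meets both $a$ and $b$, which forces $\sigma'=\sigma$. The curves meeting $a$, and those produced by switching $a$ alone, lie in $D$. By tameness they are trivial on both surfaces. Applying $f$, the same is true for $b$. So $b$ and the curves meeting it have as a neighborhood a pair of pants with trivial boundary curves. Hence $\Gamma$ is null-homotopic in the surface, a contradiction.

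The claim holds on $\cs_j'$ as well. Consequently the two disks bounded by $\sigma$ contain no other curves. They bound a ball whose interior misses both surfaces, and this ball lies in the quadrant opposite to any bigon meeting $\sigma$. The reductions are obtained by pushing across these balls.

\smallskip
\noindent{\bf Proof of (1).} If the saddles involve a component of $F$ that is not in $\s$, the position changes only by equivariant isotopy, which is a slide. So suppose $\Gamma\subset\s\cap\s'$.

If the bigons lie in $V\cap W'$ and $W\cap V'$, so do the balls. Pushing across a bigon or a ball then changes $X$ and $Y$ only by isotopy. Each saddle changes the sutures by a band move. A non-invariant component of $X$ or $Y$ carries at most one of the bands, so on it the new sutures can be made disjoint from the old. This is a slide.

Otherwise the bigons of $\cs_0$ lie in $Y$ and those of $\cs_1$ lie in $X$. The balls of $\cs_0$ are then components of $X$, and those of $\cs_1$ are components of $Y$. As $t$ crosses the critical level, the sutures near $\Gamma$ trace out an invariant surface, and a thickening of this surface passes from $Y$ to $X$. The involution reverses the orientation of the surface, because it reverses the intersection orientation of the sutures. Cap its trivial boundary curves with disks to obtain $Q$; the balls are the thickened caps. Then the reductions are related by $Q\times I$ as in Definition \ref{dfn:moves}(2), with one 1-handle for each saddle.

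The surface $Q$ is homeomorphic to a neighborhood of $\Gamma$ in $\s$ with its trivial boundary curves capped, so it has no disk or sphere component. If it is disconnected, each component comes from a single saddle. It is then an annulus, or a pair of pants with boundary at both times. This is a transfer.

\smallskip
\noindent{\bf Proof of (2).} Suppose that $\cs_*'\setminus\cs_*$ has a compressing disk in $M\setminus\cs_*$. Its boundary is essential on $\cs_*'$, since no component of $\cs_*\cap\cs_*'$ lies in a disk. Its image under $f$ is a clean disk for both $\cs_0$ and $\cs_1$. After surgery along the new caps it gives a common label, contrary to hypothesis. By the loop theorem, each component of $M\setminus(\cs_*\cup\cs_*')$ is therefore $\pi_1$-injective in $M\setminus\cs_*$.

Let $\gamma$ be a curve of $\cs_0\cap\cs_0'$ bounding a lower compressing disk. The bigons meeting $\gamma$ are not in $X$, so the push-off of $\gamma$ into $X$ misses $\cs_*\cup\cs_*'$. It is null-homotopic in $M\setminus\cs_*$, hence in the complement of both surfaces. The null-homotopy survives a small resolution and can be pushed off the new caps. So the earlier reduction is ready below. The other assertion is symmetric.
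\end{proof}

\section{Constructing the Sequence of Moves}\label{sec:seq}

Suppose that $C$ is not a product. Sweep it out by copies of $S$, starting very near a spine $\del_-C\cup K$. Here $K$ is a graph whose edges have essential meridians, transverse to $F'$ and disjoint from $K'$. Then \emph{the first layer is labeled lower}. Indeed, if $K$ meets $F'$, a meridian of $K$ is a compression. If not, all intersection curves are parallel to curves of $F\cap F'$, so the system is essential, and a meridian disk of $K$ is clean.

\begin{lem}\label{lem:descend}
Let $\cs$ be an essential system that is ready below. Suppose that it has a lower clean disk, or that $S$ has already been compressed to the lower side. Then a sequence of slides, transfers and lower cuts satisfying Theorem \ref{thm:moves}(b) leads from $B_1\cup\dots\cup B_{i-1}$ to $V$.
\end{lem}

\begin{proof}
We construct the sequence backwards, using the first of the following steps that applies.

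\smallskip
\noindent{\bf Step One: some intersection curve bounds a lower disk.} By readiness the family of all such curves is invariant. By (B3) it bounds an invariant family of disjoint disks in $X$, with interiors missing $\cs\cup\cs'$. Near each disk choose coordinates $(x,z)\in\mathbb R^2\times[-3,3]$, with $f$ reversing $z$, in which the disk lies in $z=0$ and
$$V=\{|x|\le 1+z/10\},\qquad V'=\{|x|\le1-z/10\}.$$
Remove the slab $-2<z<1$ from $V$ and the slab $-1<z<2$ from $V'$. This deletes the curve and creates no other. It cuts $X$ along the disk and attaches a 2-handle to $Y$ along the curve.

\smallskip
\noindent{\bf Step Two: there is a lower clean disk $D$.} By (B3) we may assume $D\cap D'=\emptyset$. Compress $V$ along $D$ and $V'$ along $D'$. If $D\subset V'$, this cuts $X$ along $D\cup D'$ and leaves $Y$ unchanged. Otherwise it attaches two 2-handles to $Y$ and leaves $X$ unchanged.

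\smallskip
\noindent{\bf Step Three: a component of $X$ is a solid torus without sutures.} It or its image is a component of $V$ contained in $V'$. Delete that component from $V$. This removes two solid tori from $X$ and leaves $Y$ unchanged.

\smallskip
After any of these steps no remaining curve on $S$ is null-homotopic in $C$, since it would have been removed in Step One. In particular any spheres created carry no curves. We discard the ball components of $V$ and $V'$, which deletes balls from $X$ and adds 3-handles to $Y$. The new system is essential and, vacuously, ready below. The old position is obtained from the new one by a lower cut.

\smallskip
\noindent{\bf Step Four: none of the above applies.} Then $S$ has been compressed to the lower side, and $\cs$ has no clean disk. Move $S$ down through a generic sweepout of $C$. As long as the current layer has no label, the next critical level is tame by Lemma \ref{lem:wild}, and Lemma \ref{lem:tame} supplies a move or an equivariant isotopy. Stop at the first reduction that has a clean disk, or a solid torus without sutures in $X$. It is ready below by Lemma \ref{lem:tame}(2), and one of the first three steps applies to it.

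If we never stop, the lowest layer has no label, so $C$ is a product or is empty. The position of that layer is then equivariantly isotopic to $B_1\cup\dots\cup B_{i-1}$, and we are done.

\smallskip
Each of the first three steps decreases the sum of $2g(T)-1$ over the components $T$ of $S$, so the process ends. Condition (b) holds for $X$ by the stopping rule. It holds for $Y$ because, by (B1), no component of $W$ is a solid torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
Sweep out $B_i$ by copies of $S_i$, from one spine to the other. The first layer is labeled lower and the last is labeled upper. Let $\ell_0$ be the last layer labeled lower, and let $\ell_1$ be the first layer labeled upper that is not earlier than $\ell_0$.

If $\ell_0=\ell_1$, this layer is compression free and its reduction has clean disks on both sides. By \eqref{eq:side} no intersection curve bounds a compressing disk, so the reduction is ready below and above. If $\ell_0\ne\ell_1$, no two consecutive layers from $\ell_0$ to $\ell_1$ share a label. By Lemmas \ref{lem:wild} and \ref{lem:tame}, their reductions are joined by slides and transfers, the first is ready below, and the last is ready above. These moves satisfy (b), since $g(S_i)\ge2$ and $F$ is incompressible.

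Apply Lemma \ref{lem:descend} at $\ell_0$, and the same lemma with the sides exchanged at $\ell_1$. We obtain moves from $B_1\cup\dots\cup B_{i-1}$ to $B_1\cup\dots\cup B_i$. Concatenate these sequences. The lower cuts in $B_i$ decrease $\chi(\s)$ by $\chi(\del_-C_i^-)-\chi(S_i)$, and similarly for the upper cuts. So (a) follows from (B2).
\end{proof}

\section{Constructing a Heegaard Surface for $N$}\label{sec:N}

For a closed surface $T$, let $\|T\|$ be the sum of $-\chi$ over its non-spherical components. Attaching a 1-handle raises $\|\cdot\|$ of a level surface by $0$ or $2$, and no other handle raises it.

\begin{pro}\label{pro:width}
$M$ has an invariant handle decomposition, with handles attached one orbit at a time, in which every level surface $T$ satisfies $\|T\|\le4g$.
\end{pro}

\begin{proof}
Follow $X$ from $\emptyset$ to $M$ through the moves of Theorem \ref{thm:moves}. By (a) we always have $-\chi(\s)\le2g-2$. Since $\del X$ and $\del Y$ contain no spheres, \eqref{eq:chi} gives
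$$\|\del X\|\le-2\chi(\s)\le4g-4.$$
A slide does not change $X$. A lower cut adds 0- and 1-handles, so its intermediate levels are bounded by $\|\del X_1\|$. An upper cut adds 2- and 3-handles. A transfer adds at most two 1-handles, so its levels are bounded by $\|\del X_0\|+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $M$ irreducible and $g\ge2$]
Each orbit of handles changes the quotient by attaching one handle, or does not change its homeomorphism type. So we obtain a handle decomposition of $N$. If a component of a level surface has genus $h$, the Riemann--Hurwitz formula gives $4h-4\le4g$, that is, $h\le g+1$.

We may assume $N\ne S^3$. By (B2), $N$ has a thin decomposition whose Heegaard surfaces have genus at most $g+1$. Its incompressible surfaces then have genus at most $g$, so there are none. Thus there is a single block, and $g(N)\le g+1$.
\end{proof}

\section{Counting Handles}\label{sec:count}

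When $N$ is Haken we must bound the total number of handles. There may be arbitrarily many transfers with $\chi(Q)=0$, and the weights below are chosen so that these cost nothing.

For a compact 3-manifold $A$, let $c(A)$ be the minimum, over all handle decompositions, of the number of 1-handles minus the number of 0-handles. Thus $c$ is $-1$ for a ball and $0$ for a solid torus, and $c(N)=g(N)-1$.

Let $Z$ be $X$ or $Y$, and write $\bar Z=Z/f$. A component of $\bar Z$ is \emph{plain} if its preimage is a pair of solid tori that carry sutures, all of which are longitudes. Give plain components weight $2$ and all others weight $1$, and put
$$\Phi(Z)=c(\bar Z)-(\text{total weight of }\bar Z).$$
To each move assign the numbers
$$\delta=\Phi(X_1)-\Phi(X_0)+\Phi(Y_0)-\Phi(Y_1),\qquad
e=\begin{cases}\chi(Y_1)-\chi(Y_0)&\text{for an upper cut,}\\ \chi(X_0)-\chi(X_1)&\text{otherwise.}\end{cases}$$

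\begin{lem}\label{lem:cost}
Every move of Theorem \ref{thm:moves} satisfies $\delta\le3e$.
\end{lem}

\begin{proof}
\noindent{\bf Case One: slides.} Disjoint essential curves on a torus are parallel. With (b), this shows that plain components of $\bar X_0$ stay plain in $\bar X_1$, and plain components of $\bar Y_1$ stay plain in $\bar Y_0$. Hence $\delta\le0=e$.

\smallskip
\noindent{\bf Case Two: transfers.} Here $e=-\chi(Q)\ge0$. The quotient of $Q\times I$ is homeomorphic to an $I$-bundle over the connected surface $\bar Q=Q/f$. Let $\bar\del_j$ be the image of $\del_jQ$; it is a union of circles and arcs. Put $\epsilon_j=1$ if $\bar\del_j=\del\bar Q$, and $\epsilon_j=0$ otherwise. Relative to $\bar\del_j$, the surface $\bar Q$ has a handle decomposition with $\epsilon_j$ 2-handles. So attaching the bundle along $\bar\del_j$ raises $c$ by at most $\chi(\bar\del_j)-\chi(\bar Q)+\epsilon_j$. The number of fixed arcs in $Q$ is $\chi(\bar\del_0)+\chi(\bar\del_1)$, so these two bounds sum to $e+\epsilon_0+\epsilon_1$.

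The components of $\bar X_0$ meeting $\bar\del_0$ are replaced by one component. Their total weight is at most the number $|\del_0Q|$ of curves in $\del_0Q$, because an invariant suture does not lie over a plain component. Hence the total weight drops by at most $|\del_0Q|-1$. Arguing likewise for $Y$, we get
\begin{equation}\label{eq:delta}
\delta\le e+|\del Q|-2+\epsilon_0+\epsilon_1.
\end{equation}

If $Q$ is two pairs of pants, then $e=2$ and $\epsilon_0=\epsilon_1=0$, so $\delta\le6$. If $Q$ is closed, then $\delta\le e$. If $Q$ is connected with boundary, then $|\del Q|-2\le e$ and $\epsilon_0+\epsilon_1\le1$. In that case \eqref{eq:delta} suffices unless $e=0$ and some $\epsilon_j=1$. If $Q$ is two annuli running from $\del_0Q$ to $\del_1Q$, nothing changes. Up to symmetry two cases remain, both with $e=0$ and $\del_1Q=\emptyset$.

\emph{$\bar Q$ is a M\"obius band.} Passing from $\bar Y_1$ to $\bar Y_0$ adds a solid torus component, which contributes $-1$ to $\delta$. If the bundle is attached to a component of $\bar X_0$ that is not plain, then $c$ rises by at most one and the weight does not drop. If it is attached to a plain component, the result is a solid torus, so $c$ is unchanged and the weight drops by one. Either way $\delta\le0$.

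\emph{$Q$ is two annuli.} The new component of $\bar Y_0$ is plain and contributes $-2$. Suppose the bundle joins two different components of $\bar X_0$, one of them plain. The union is homeomorphic to the other component, and by (b) it is plain if that component was. So $\Phi(X)$ rises by at most two. In all other situations $c$ rises by at most one and the weight drops by at most one. Again $\delta\le0$.

\smallskip
\noindent{\bf Case Three: cuts.} By symmetry we consider a lower cut. Attaching 2- and 3-handles does not raise $c(\bar Y)$ or change the number of components. No 2-handle is attached over a plain component: it would be attached along a longitude, and a component of $Y_0$ would be a possibly punctured 3-sphere. Hence $\Phi(Y_0)\le\Phi(Y_1)$.

Now consider the contributions $\delta_A$ and $e_A$ of one component $A$ of $\bar X_1$ whose preimage is cut. Let $G$ be the graph dual to the disks in that preimage, and let $r=b_1(G/f)$. Suppose $A$ gives rise to $k$ components of $\bar X_0$, of which $p$ are plain. Reassembling them raises $c$ by at most $r+k-1$ and lowers the weight by at most $k+p-1$. So
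$$\delta_A\le r+2k+p-2,\qquad e_A=-\chi(G)+\#\{\text{vertices of $G$ that are not balls}\}.$$
Since the disks are essential, no leaf of $G$ is a ball; in particular $e_A\ge0$. If $G$ is connected, then $e_A\ge r-1+k+p$, so $\delta_A\le2e_A$. If not, then $e_A=2(r+k-1)$, and $r\ge1$ or $k\ge2$. In that case $\delta_A\le r+3k-2\le3e_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all} for $M$ irreducible and $g\ge2$]
Along the sequence, $X$ goes from $\emptyset$ to $M$ and $Y$ from $M$ to $\emptyset$. Hence $\sum\delta=2(g(N)-2)$, and the numbers $\chi(X_0)-\chi(X_1)$ sum to zero. By \eqref{eq:chi}, an upper cut has
$$e=\chi(X_0)-\chi(X_1)+\chi(\s_1)-\chi(\s_0).$$
So (a) gives $\sum e=2g-2$. Lemma \ref{lem:cost} now yields $2g(N)-4\le6g-6$, which is the desired inequality.
\end{proof}

\section{Reducible Manifolds and Small Genus}\label{sec:red}

We complete the proofs of Theorems \ref{thm:sharp} and \ref{thm:all}.

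If $M$ is irreducible and $g\le1$, then $\pi_1(N)$ is finite. So $N$ is a spherical space form and $g(N)\le2$. If $M=S^3$, then $N=\mathbb RP^3$ when $f$ is free, and $N=S^3$ otherwise. Both inequalities therefore hold for irreducible $M$.

In general, cut $M$ along an invariant family of spheres as in (B3). Replace any sphere whose sides are exchanged by two parallel copies. Cap off the pieces to get irreducible manifolds $M_v$, indexed by the vertices of the dual graph $G$, and extend $f$ over the caps. For each orbit of vertices let $N_v$ be the quotient, so that $N_v=M_v$ if $v$ is not fixed. Put $b=b_1(G)$. Heegaard genus is additive \cite{Hak}, so
$$g=b+\sum_v g(M_v),\qquad g(N)=b_1(G/f)+\sum_{\text{orbits}}g(N_v).$$
If $N$ is irreducible it is homeomorphic to some $N_v$, and the inequality of Theorem \ref{thm:sharp} follows.

For Theorem \ref{thm:all}, let $k$ be the number of vertices with $M_v=S^3$ and $N_v=\mathbb RP^3$. They are isolated points of the fixed set $G^f$. Since $b_1(G^f)\le b_1(G/f)$, the Lefschetz formula gives
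$$b-b_1(G/f)=b_1(G/f)-1+\chi(G^f)\ge k-1.$$
Therefore
$$g(N)\le b+\min(k,1)+\sum_{M_v\ne S^3}\bigl(3g(M_v)-1\bigr).$$
This is at most $3g-1$ if $b\ge1$ or $k=0$. Otherwise $G$ is a tree and $G^f$ is one vertex, with $M_v=S^3$. The terms of the last sum then come in pairs, so there are at least two, and again $g(N)\le3g-1$.

Finally, if $M$ is non-Haken then so is $N$. An essential sphere or incompressible surface in $N$ would give an action of $\pi_1(N)$ on a tree with no global fixed point. The image of $\pi_1(M)$ has index at most two, so $\pi_1(M)$ would also act with no global fixed point, and $M$ would be reducible or Haken. \qed

\section{The Invariant Surface and the Branch Set}\label{sec:inv}

We use the thin position of Taylor and Tomova \cite{TT}, which Taylor \cite{T} adapted to quotient orbifolds. Suppose that no sphere in a closed 3-manifold meets a given link transversely in exactly one point. The Main Theorem of \cite{TT} states that every oriented multiple v.p.-bridge surface for the pair can be changed, by thinning moves, into one whose thin surfaces are \emph{c-essential}. This means that they are essential in the link exterior and have no compressing disk meeting the link at most once. The thinning moves delete surfaces, compress them along disks meeting the link at most once, or remove pairs of intersections with the link.

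\begin{proof}[Proof of Theorem \ref{thm:inv}]
The branch link $\pi(L)$ meets every sphere an even number of times. The regions between consecutive levels in Proposition \ref{pro:width} project to unions of v.p.-compressionbodies. Take the projected levels as thin surfaces, and parallel copies of the positive boundaries as thick surfaces. This gives an oriented multiple v.p.-bridge surface for $(N,\pi(L))$ in which each component has preimage $T$ with $\|T\|\le4g$. Thinning moves preserve this bound, so we may assume the thin surfaces are c-essential.

By (B3), each component of the preimage of a thin surface is either incompressible or a sphere. The first is excluded by hypothesis, since the genus is at most $2g+1$. In the second case, irreducibility of $M$ and (B3) show that the thin surface bounds a ball meeting the link in at most one unknotted arc, so it is not essential. Hence there are no thin surfaces. The one remaining thick surface $H$ lifts to a Heegaard surface $\tilde H$ with invariant sides \cite[Section 2]{T}, and $g(\tilde H)\le2g+1$.

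The link meets each handlebody bounded by $H$ in $m$ boundary parallel arcs, say, and at most $g(H)$ core loops. Pulling a short arc of each core loop across $H$ adds one bridge per loop. By the Riemann--Hurwitz formula, the bridge number is at most
$$m+2g(H)=g(\tilde H)+1\le2g+2.$$
\end{proof}

\end{document}
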